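\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\la{\lambda}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bk{\mathbf k}
\def\bP{\mathbf P}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\Tr{\operatorname{Tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Nonperturbative Quantum Field Theory on Quantum Spacetime:\\ Adiabatic Limit, Mass Gap and Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
The scalar self-interaction on Quantum Spacetime obtained by evaluating the fields in optimally localized states is known to have an adiabatic limit at each order of perturbation theory. We prove that this limit exists at finite values of the coupling constant. The result covers all even polynomial interactions which are bounded below, in an explicit interval of couplings which becomes the whole half line after a finite mass renormalization. The real time correlation functions converge when the spatial cutoff is removed and the temperature is sent to zero, in either order. The limit has a unique vacuum and a mass gap, and the known perturbation series is its asymptotic expansion. At weak coupling we also obtain an isolated mass shell, scattering states and, for the quartic interaction, a nontrivial $S$ matrix. Lorentz invariance remains broken, as it is in perturbation theory.}

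\section{Introduction}

A very sharp localization of an event requires so much energy that gravity would hide the event from observation. Doplicher, Fredenhagen and Roberts \cite{DFR} turned this remark into uncertainty relations for the coordinates, and realized them by operators satisfying
\[
[q_\mu,q_\nu]=i\la^2Q_{\mu\nu},
\]
with $\la$ of the order of the Planck length. On the resulting Quantum Spacetime (QST), optimally localized states take over the role of points. A free field evaluated in such a state is the ordinary free field averaged with a Gaussian of width $\la$.

An ultraviolet finite interaction based on these states was introduced in \cite{BDFP}, where an adiabatic cutoff in time had to be kept. Doplicher, Morsella and Pinamonti \cite{DMP} brought the interaction into the framework of perturbative Algebraic Quantum Field Theory (pAQFT). Adapting the construction of thermal states of Fredenhagen and Lindner \cite{FL}, they proved that the interacting KMS states converge, order by order, when the spatial cutoff $h$ tends to $1$ and the inverse temperature $\beta$ tends to infinity \cite[Thm.~5.6]{DMP}. Bykov \cite{By} later established the weak adiabatic limit for a large class of nonlocal Hamiltonian theories; see also \cite{LR} for a microlocal study of nonlocal interactions on QST. These results concern formal power series. They do not provide a state or a spectrum at any nonzero value of the coupling. The adiabatic limit of the $S$ matrix is listed as an open problem in \cite{DMP}.

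The closest nonperturbative work known to us concerns ordinary fields with a momentum cutoff. Heisenberg fields for models which are also cut off in volume were constructed in \cite{JLW}, and infinite volume limits were obtained by compactness in \cite{JP}. Albeverio and H\o egh-Krohn \cite{AHK} proved convergence of the Wightman functions and uniqueness of the vacuum for weak interactions which are \emph{bounded} functions of the cutoff field. For polynomial interactions in two dimensions there are the constructions of the vacuum and of its particle structure \cite{GJS}, and of the thermal states \cite{HK}. On QST the interaction is unbounded, while finite propagation speed and Euclidean invariance are both absent.

\medskip
In this paper we prove the theorem of \cite{DMP} without expanding in the coupling constant $g$. Let the interaction be $g:\!P(\phi)\!:$, with $P$ even and bounded below. Write $:\!P(\phi)\!:\,=P_\la(\phi)$ for an ordinary polynomial $P_\la$, and set
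\begin{equation}\label{eq:gstar}
\kappa:=\max\{0,-\inf P_\la''\},\qquad g_*:=\frac{m^2e^{\la^2m^2}}{\kappa}\in(0,\infty],\qquad m_g:=m\sqrt{1-g/g_*}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that for $0\le g<g_*$ the correlation functions at sharp real times converge as $h\to1$ and $\beta\to\infty$, in any order. The limit has a unique vacuum and a mass gap at least $m_g$. It is smooth in $g$, and its Taylor series at $g=0$ is the state of \cite{DMP}. A finite mass term added to $P$ makes $g_*$ infinite. We then show that the spectrum in $(0,2m_g)$ consists of at most one smooth mass shell, which is present at weak coupling. We construct the corresponding scattering states and compute the leading term of the $S$ matrix (Theorems~\ref{thm:shell} and~\ref{thm:scatt}).

The argument has three steps. First, for $g<g_*$ the Euclidean action is uniformly convex. We use the inequalities of Brascamp and Lieb \cite{BL} and the covariance formula of Helffer and Sj\"ostrand \cite{HS}, with weights in the manner of Combes and Thomas \cite{CT}. Since the Hessian is both nonlocal and unbounded, the slope of the weight has to be matched to a position dependent truncation of large fields. Second, we pass to real times. As in Fr\"ohlich's work \cite{Fr}, H\"older's inequality for traces gives bounds inside the KMS tube. These blow up at the boundary, and we remove the blow-up by an induction on the number of fields. The resulting uniform bound takes the place of finite propagation speed. Third, the particle structure is also derived from convexity, through the second order Poincar\'e inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} (see \cite{BJ} for its use in eigenvalue estimates). Scattering states are then obtained by the method of Haag and Ruelle \cite{Ha,Ru}, which was adapted to gapped spin systems in \cite{BDN}.

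We keep $\la>0$ fixed throughout, and none of our estimates is uniform as $\la\to0$.

\medskip
Section~\ref{sec:review} recalls the perturbative model and identifies its Euclidean functions. Section~\ref{sec:convex} draws the consequences of convexity, and Section~\ref{sec:real} contains the bounds at real times. The adiabatic limits are taken in Section~\ref{sec:adiabatic}, and particles are studied in Section~\ref{sec:particles}. Two appendices contain the estimates on the propagators and an estimate for holomorphic functions.

\section{Brief review of the perturbative model}\label{sec:review}

Let $m,\la>0$, $\omega(\bk)=\sqrt{|\bk|^2+m^2}$ and $\rho(\bk)=e^{-\la^2(|\bk|^2+m^2/2)}$. The thermal two-point function of the free field at quantum points is
\begin{equation}\label{eq:2pt}
\Delta_{\beta,\la}(t,\bx)=\frac1{(2\pi)^3}\int d\bk\,\frac{\rho^2}{2\omega}\,
\frac{e^{-it\omega}+e^{(it-\beta)\omega}}{1-e^{-\beta\omega}}\,e^{i\bk\cdot\bx},
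\end{equation}
and the vacuum function $\Delta_{+,\la}$ is its limit for $\beta\to\infty$. The algebra $\mathcal A$ of \cite{DMP} consists of polynomial functionals of $\phi$, without derivatives. Its product $\star$ is given by Wick's theorem with contraction $\Delta_{+,\la}$, and time ordering refers to the coordinate $t$. We denote by $\alpha_t$ the free time evolution and by $\omega_\beta$ the quasifree KMS state determined by \eqref{eq:2pt}.

Let $P$ be a real even polynomial of degree $n\ge4$ with positive leading coefficient. The interaction is
\[
V=g\int dt\,\chi(t)V_h(t),\qquad V_h(t)=\int d\bx\,h(\bx)P(\phi(t,\bx)),
\]
where $\chi$ and $h$ are compactly supported cutoff functions, $0\le h\le1$, and $\chi=1$ on an interval $(-a,a)$. The notation $h\to1$ means that $h=1$ on a ball about the origin whose radius tends to infinity. Let $R_V$ be the Bogoliubov map, and let $U(t)$ be the cocycle relating the free and the interacting evolutions \cite[Prop.~5.4]{DMP}. The interacting KMS state and its correlation functions are the formal power series in $g$
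\[
\omega^V_\beta(A)=\frac{\omega_\beta(A\star U(i\beta))}{\omega_\beta(U(i\beta))},\qquad
W^{\rm pert}_{\beta,h}(x_1,\dots,x_\ell)=\omega_\beta^V\big(R_V\phi(x_1)\star\dots\star R_V\phi(x_\ell)\big),
\]
where $x_j=(t_j,\bx_j)$ and $|t_j|<a$. Theorem 5.6 of \cite{DMP}, stated there for monomial interactions, says that for $A$ supported in $|t|<a$ the limit
\begin{equation}\label{eq:DMP}
\tilde\omega_\la(A)=\lim_{h\to1,\ \beta\to\infty}\omega^V_\beta(R_VA)
\end{equation}
exists coefficientwise, in either order, and is a translation invariant state in the sense of formal power series.

It is enough to study the correlation functions. By Wick's theorem, $A$ is a sum of integrals of time ordered products of fields, and $R_V$ maps such a product to the $\star$ product of the $R_V\phi(x_j)$ in order of decreasing times. Hence
\begin{equation}\label{eq:nuA}
\omega_\beta^V(R_VA)=\sum_\ell\int W^{\rm pert}_{\beta,h}\,d\nu_{A,\ell}
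\end{equation}
for finitely many compactly supported complex measures $\nu_{A,\ell}$, independent of $g,\beta,h$.

To define the model at a numerical value of $g$, put $P_\la=\exp(-\frac12\Delta_{+,\la}(0)\partial_s^2)P$. Let $\mu_\beta$ be the law of the continuous centered Gaussian field on $(\bR/\beta\mathbb Z)\times\bR^3$ with covariance $\Delta_{\beta,\la}(-i\tau,\bx)$, $0\le\tau\le\beta$. For $g\ge0$ set
\begin{equation}\label{eq:measure}
\langle F\rangle_{\beta,h}=\frac{\int Fe^{-g\int hP_\la(\phi)}\,d\mu_\beta}{\int e^{-g\int hP_\la(\phi)}\,d\mu_\beta},
\end{equation}
the exponent being integrated over $[0,\beta)\times\bR^3$. The next proposition shows that this is the same model. As in \cite{FL}, the KMS condition eliminates $\chi$.

\begin{proposition}\label{pr:ident}
Each coefficient of $W^{\rm pert}_{\beta,h}$ extends to an entire function of the times. For $t_j=i\tau_j$ with $0\le\tau_1\le\dots\le\tau_\ell\le\beta$, the series $W^{\rm pert}_{\beta,h}$ is the Taylor series at $g=0$ of $\langle\prod_j\phi(\tau_j,\bx_j)\rangle_{\beta,h}$.
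\end{proposition}

\begin{proof}
The propagators are continuous, so sharp time functionals can be multiplied and time ordered exponentials are Dyson series. Let $u$ solve $\dot u(t)=ig\,u(t)\star V_h(t)$, $u(0)=1$, and let $Y$ be the time ordered exponential of $-ig\int_{-\infty}^0\chi(t)V_h(t)dt$. Splitting at time zero the Dyson series which define $R_V$ and $U$, we find for $|t|<a$
\[
R_V\phi(x)=Y^{-1}\star u(t)\star\phi(x)\star u(t)^{-1}\star Y,\qquad U(t)=Y^{-1}\star u(t)\star\alpha_t(Y).
\]
The cocycle identity extends the second formula to all $t$. The KMS condition for $\omega_\beta$ now cancels $Y^{-1}$ against $\alpha_{i\beta}(Y)$. Omitting the symbol $\star$, we get
\[
W^{\rm pert}_{\beta,h}=\frac{\omega_\beta\big(u(t_1)\phi(x_1)\,u(t_1)^{-1}u(t_2)\,\phi(x_2)\cdots\phi(x_\ell)\,u(t_\ell)^{-1}u(i\beta)\big)}{\omega_\beta(u(i\beta))}.
\]
Here $u(s)^{-1}u(t)$ is the ordered exponential of $ig\int V_h$ along the segment from $s$ to $t$. Since $\Delta_{\beta,\la}$ is entire in time, so is every coefficient. At the stated imaginary times the segments fill $[0,i\beta]$, and Wick's theorem gives the Feynman expansion of \eqref{eq:measure}. In both expansions a contraction within one vertex has the value $\Delta_{\beta,\la}(0)-\Delta_{+,\la}(0)$.
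\end{proof}

From now on $0\le g<g_*$, with $g_*$ as in \eqref{eq:gstar}, and $\delta:=1-g/g_*$. For $P(s)=s^4$ one has $\kappa=12\Delta_{+,\la}(0)$, while $P(s)=s^4+6\Delta_{+,\la}(0)s^2$ gives $g_*=\infty$. In general, adding $\kappa s^2/2$ to $P$ makes $g_*$ infinite. The odd monomials of degree at least three, which are allowed in \cite{DMP}, have to be excluded: for them the denominator of \eqref{eq:measure} is infinite whenever $gh\neq0$.

\section{Convexity of the effective interaction}\label{sec:convex}

We derive all estimates for systems with finitely many degrees of freedom. For $L\ge1$ identify $\bT_L=(\bR/L\mathbb Z)^3$ with $[-L/2,L/2)^3$. Let $\mathfrak h_L\subset L^2(\bT_L)$ be the Euclidean space of real trigonometric polynomials with frequencies $|\bk|\le L$. On it $\omega$ and $\rho$ act as Fourier multipliers, and we define $e_\bx\in\mathfrak h_L$ by $e_\bx\cdot f=(\rho f)(\bx)$. On $L^2(\mathfrak h_L,dq)$ put $p=-i\nabla_q$ and
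\[
\phi(\bx)=e_\bx\cdot q,\qquad\pi(\bx)=e_\bx\cdot p,\qquad D_L(\bx-\by)=e_\bx\cdot e_\by .
\]
For any measurable $h$ with values in $[0,1]$, the Hamiltonian is
\[
H=\tfrac12|p|^2+\cV(q),\qquad\cV(q)=\tfrac12|\omega q|^2+g\int_{\bT_L}d\bx\,h(\bx)P_\la(\phi(\bx)).
\]
The Hessian of the potential satisfies
\begin{equation}\label{eq:hess}
\cV''\ge\omega^2-g\kappa\rho^2\ge m_g^2 .
\end{equation}
In particular $H$ is essentially selfadjoint on $C_0^\infty$, and $e^{-\beta H}$ is of trace class. The equations of motion are
\begin{equation}\label{eq:eom}
i[H,\phi(\bx)]=\pi(\bx),\qquad i[H,\pi(\bx)]=(\nabla^2-m^2)\phi(\bx)-g\int d\by\,D_L(\bx-\by)h(\by)P_\la'(\phi(\by)).
\end{equation}

\medskip\noindent{\bf Convention.} Fix $g_1<g_*$ and $\beta_0>0$. Positive constants $C,c$ are uniform in $g\in[0,g_1]$, $\beta\ge\beta_0$, $L\ge1$, $h$, and in the positions of the fields. They may depend on $m,\la,P$ and on the number of fields and derivatives involved.

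\medskip
Let $\xi$ be white noise on $\Lambda=(\bR/\beta\mathbb Z)\times\bT_L$, and write $|x-y|$ for the distance on $\Lambda$. The periodic oscillator process on $\mathfrak h_L$ and the associated field are
\[
q_\tau=\big((\partial_\tau+\omega)^{-1}1_{|\bk|\le L}\,\xi\big)(\tau,\cdot),\qquad\phi(\tau,\bx)=e_\bx\cdot q_\tau=:(G\xi)(\tau,\bx).
\]
The convolution operator $G$ satisfies $g\kappa\|G\|^2\le1-\delta$, and its kernel decays exponentially by Proposition~\ref{pr:kernels}. We write $\langle\cdot\rangle$ for the expectation with weight $\exp(-g\int_\Lambda hP_\la(\phi))$. By the Feynman--Kac formula it describes the Gibbs state of $H$ at imaginary times.

\begin{proposition}\label{pr:subgauss}
Let $I(x,s)$, $x\in\Lambda$, $s\in\bR$, be measurable, bounded below, and even and smooth in $s$. Assume that $\partial_s^2I\ge-g\kappa$, and that $I$ and each of its $s$-derivatives is bounded by a polynomial in $s$. Let $\nu$ be the probability measure obtained from white noise with the weight $\exp(-\int_\Lambda I(x,\phi(x))dx)$. Then, with constants independent of $I$:
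\begin{itemize}
\item[a)] $\nu(e^{\xi(f)})\le e^{\|f\|^2/2\delta}$ for all real $f\in L^2(\Lambda)$;
\item[b)] $\nu(\sup_B|\phi|>r)\le Ce^{-cr^2}$ for every ball $B\subset\Lambda$ of radius one;
\item[c)] if the Gram matrix of $f_1,\dots,f_M$ has norm at most $K$, then $\nu\big(\exp\frac{\delta}{4K}\sum_j\xi(f_j)^2\big)\le2^{M/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection onto the functions which are constant on the cells of a finite partition of $\Lambda$. Replacing $\xi$ by $\Pi\xi$ gives a measure $\nu_\Pi\propto e^{-\mathcal I}$ on $\operatorname{Ran}\Pi$, with
\begin{equation}\label{eq:Hessian}
\mathcal I''=1+\Pi G^*(\partial_s^2I)G\Pi\ge\delta .
\end{equation}
The Brascamp--Lieb inequality \cite[Thm.~4.1]{BL} bounds the variance of $\xi(f)$ by $\|f\|^2/\delta$ in any measure with this lower bound on the Hessian. So the second derivative of $s\mapsto\log\nu_\Pi(e^{s\xi(f)})$ is at most $\|f\|^2/\delta$. The first derivative vanishes at $0$ by evenness, and a) follows for $\nu_\Pi$. When the mesh tends to zero, $(G\Pi\xi)(x)\to\phi(x)$ in every $L^p$, $p<\infty$, uniformly in $x$. The weights are bounded, so the expectations converge and a) holds for $\nu$.

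By a) and Proposition~\ref{pr:kernels}, $\phi(x)$ is subgaussian and has subgaussian increments for the metric $|x-y|^{1/2}$. Dudley's tail bound \cite[Thm.~8.1.6]{Ve} gives b). For c), write the exponential as the average of $\exp(\sqrt{\delta/2K}\sum_j\gamma_j\xi(f_j))$ over independent standard Gaussians $\gamma_j$. By a), its expectation is at most the average of $e^{|\gamma|^2/4}$, which is $2^{M/2}$.
\end{proof}

In the following proposition $h$ may also depend on $\tau$. Semicolons denote connected correlations.

\begin{proposition}\label{pr:eucl}
Let $F_1,\dots,F_k$ be products of values of $\phi$. Suppose that they can be divided into two nonempty groups whose points are at distance at least $R$ from each other. Then
\[
|\langle F_1;\dots;F_k\rangle|\le Ce^{-cR^{1/n}}.
\]
\end{proposition}

\begin{proof}
The moments are bounded by Proposition~\ref{pr:subgauss}. A connected correlation is a polynomial in the moments which vanishes when they factorize between the two groups. It therefore suffices to estimate $\langle F;F'\rangle$ for two products at distance at least $R$, with $R$ large.

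We first truncate the large fields. Let $X$ be the set of points of $F$, and put
\[
b(x)=(R+\operatorname{dist}(x,X))^{1/2},\qquad r(x)=b(x)^{1/n}.
\]
Choose an even $\vartheta\in C_0^\infty(-2,2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,1]$. Let $I(x,s)$ be equal to $gh(x)P_\la(s)$ for $|s|\le r(x)$ and satisfy $\partial_s^2I=gh(x)\vartheta(s/r(x))P_\la''(s)$. For large $R$ it is nondecreasing in $|s|\ge r(x)$, so Proposition~\ref{pr:subgauss} applies to the corresponding measure $\nu$. Moreover
\begin{equation}\label{eq:trunc}
-g\kappa\le\partial_s^2I(x,s)\le Cb(x).
\end{equation}
The measure $\nu$ and the original one coincide when conditioned on the event that $|\phi|\le r$ everywhere. By Proposition~\ref{pr:subgauss} b), the complementary event has probability at most
\[
C\sum_{j\ge0}(1+j)^4e^{-c(R+j)^{1/n}}\le Ce^{-c'R^{1/n}}
\]
in both measures. By the Schwarz inequality it is thus enough to bound the covariance in $\nu$. We do so for $\nu_\Pi$, uniformly over partitions with cells of diameter at most one.

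Let $w$ be constant on each cell and equal there to one of the values of $b$. Then $e^{w}$ commutes with $\Pi$, and
\[
|w(x)-w(y)|\le3(1+|x-y|)/b(x),\qquad b\ge\sqrt R .
\]
Write $e^{\pm w}Ge^{\mp w}=G_0\pm G_1$. The kernels of $G_0$ and $G_1$ are $G(x-y)$ times the hyperbolic cosine and sine of $w(x)-w(y)$. Proposition~\ref{pr:kernels} and the Schur test give $\|G_0-G\|\le CR^{-1/2}$ and $\|b^{1/2}G_1\|\le CR^{-1/4}$. For $v\in\operatorname{Ran}\Pi$ and large $R$, it follows from \eqref{eq:Hessian} and \eqref{eq:trunc} that
\begin{equation}\label{eq:CT}
\begin{split}
(e^wv,\mathcal I''e^{-w}v)&=\|v\|^2+\int_\Lambda\partial_s^2I\,\big[(G_0v)^2-(G_1v)^2\big]\\
&\ge\|v\|^2-g\kappa\|G_0v\|^2-C\|b^{1/2}G_1v\|^2\ge\tfrac\delta2\|v\|^2 .
\end{split}
\end{equation}

The Hessian $\mathcal I''$ is bounded and strictly positive. The Helffer--Sj\"ostrand formula \cite{HS} then states that the covariance equals $\nu_\Pi((v,\nabla F'))$, where the vector field $v$ solves $(\mathcal L+\mathcal I'')v=\nabla F$. Here $\mathcal L=\nabla^*\nabla\ge0$ acts componentwise in $L^2(\nu_\Pi)$, and hence commutes with $e^w$. Pair the equation with $e^{2w}v$ and apply \eqref{eq:CT} to $e^wv$. With norms in $L^2(\nu_\Pi)$, this gives $\|e^wv\|\le\frac2\delta\|e^w\nabla F\|$. So the covariance is bounded by
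\[
\tfrac2\delta\,\|e^w\nabla F\|\,\|e^{-w}\nabla F'\|\le Ce^{\sqrt R-\sqrt{2R}}.
\]
In the last step we used the moment bounds, together with $\nabla\phi(x)=\Pi G(x-\cdot)$ and $\|e^{\pm w}G(x-\cdot)\|\le Ce^{\pm w(x)}$.
\end{proof}

Convexity also controls the bottom of the spectrum. For $h=1$ the translations of $\bT_L$ commute with $H$, and we denote their generator by $\bP$. Fix a bounded continuous function $\eta$ with $\eta(0)=0$ and $\eta(E)=2m_g/E-1$ for $E\ge m_g$.

\begin{proposition}\label{pr:gap}
Let $h=1$, let $\Omega$ be the ground state, and shift $H$ so that $H\Omega=0$. Then $H\ge m_g$ on $\Omega^\perp$, and for all $\Psi$
\begin{equation}\label{eq:upper}
(\Psi,\rho(\bP)^2\eta(H)\Psi)\le2m_g\int d\bx\,|(\phi(\bx)\Omega,\Psi)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:hess} and \cite[Thm.~6.1]{BL}, $\Omega$ is $e^{-m_g|q|^2/2}$ times a log-concave function. Thus $\Omega=e^{-\Xi}$ with $\Xi''\ge m_g$. In orthonormal coordinates put $A_i=\partial_i+\partial_i\Xi$, so that $H=\frac12\sum A_i^*A_i$, $[A_i,A_j]=0$ and $[A_i,A_j^*]=2\Xi''_{ij}$. As forms on $C_0^\infty$,
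\[
H^2=\tfrac12\sum_iA_i^*HA_i+\tfrac12\sum_{i,j}A_i^*\Xi''_{ij}A_j\ge\tfrac12\sum_iA_i^*HA_i+m_gH.
\]
In particular $H^2\ge m_gH$, which is the gap. Following \cite{CFM}, we insert $H\ge m_g(1-|\Omega)(\Omega|)$ back into the first sum. Since $A_i^*\Omega=-2\partial_i\Omega=2Hq_i\Omega$, we obtain, by closure on the whole domain of $H$,
\[
2m_g(\Psi,H\Psi)-\|H\Psi\|^2\le2m_g\sum_i|(q_i\Omega,H\Psi)|^2 .
\]
Apply this to $H^{-1}\rho(\bP)\Psi$ with $\Psi\perp\Omega$. We have $\rho(\bP)(f\cdot q)\Omega=(\rho f\cdot q)\Omega$, so Parseval's identity gives \eqref{eq:upper}. A component of $\Psi$ along $\Omega$ affects neither side, because $\Omega$ is even.
\end{proof}

\section{Correlation functions at real times}\label{sec:real}

In this section $L$ and $\beta$ are finite, and a constant is added to $\cV$ so that $\Tr e^{-\beta H}=1$. A \emph{monomial} is a product of operators $\partial^\alpha\phi(\bx)$ and $\partial^\alpha\pi(\bx)$ at arbitrary points. By \eqref{eq:eom} and Proposition~\ref{pr:kernels}, the commutator of $H$ with a monomial is an integral of monomials against a measure of total variation at most $C$. We denote the Schatten norms by $\|\cdot\|_r$.

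\begin{proposition}\label{pr:schatten}
For every monomial $Q$ there is an $N$, depending only on $n$ and on the number of factors, such that
\[
\|Qe^{-sH}\|_{\beta/s}\le C(1+1/s)^N,\qquad0<s\le\beta/2 .
\]
\end{proposition}

\begin{proof}
Choose an even integer $M$ such that $\epsilon=\beta/M$ lies between $\frac12\min(s,1)$ and $\min(s,1)$. By H\"older's inequality and the normalization of $H$, it suffices to bound $\|Qe^{-\epsilon H}\|_M$. By the commutation relations we may assume that the momenta in $Q$ stand on the right. Let $\mathbb E_q$ refer to Brownian motion $q_\tau$ started at $q$. The Feynman--Kac and Cameron--Martin formulas give
\[
(e^{-\epsilon H}\psi)(q+v)=\mathbb E_q\Big[\exp\Big(\frac{v\cdot(q_\epsilon-q_0)}\epsilon-\frac{|v|^2}{2\epsilon}-\int_0^\epsilon\cV\big(q_\tau+(1-\tfrac\tau\epsilon)v\big)d\tau\Big)\psi(q_\epsilon)\Big].
\]
Differentiate at $v=0$ in directions of the form $f=\partial^\alpha e_\bx$. This shows that $Qe^{-\epsilon H}$ is given by the Feynman--Kac formula with an insertion $J$. The latter is a polynomial in the variables
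\[
f\cdot q_0,\qquad\frac{f\cdot(q_\epsilon-q_0)}\epsilon,\qquad\frac{f\cdot f'}\epsilon,\qquad\int_0^\epsilon(1-\tfrac\tau\epsilon)^j\,\partial_{f_1}\cdots\partial_{f_j}\cV(q_\tau)\,d\tau\quad(j\ge1).
\]
For these directions, $|f|$, $|\omega^2f|$ and $\int|f\cdot e_\by|d\by$ are bounded by Proposition~\ref{pr:kernels}. Jensen's inequality therefore gives
\[
|J|\le C\epsilon^{-d}\int(1+|f\cdot q_\tau|)^d\,d\sigma(\tau,f),
\]
for an integer $d$ and a nonrandom probability measure $\sigma$ on $[0,\epsilon]\times\{|f|\le1\}$.

Put $A=Qe^{-\epsilon H}$, and bound each kernel in $\|A\|_M^M=\Tr(A^*A)^{M/2}$ by its absolute value. The $M$ paths join into a loop of length $\beta$, and we find
\[
\|A\|_M^M\le(C\epsilon^{-d})^M\sup\Big\langle\prod_{j=1}^M(1+|f_j\cdot q_{\tau_j}|)^d\Big\rangle .
\]
The supremum is over $|f_j|\le1$ and $(j-1)\epsilon\le\tau_j\le j\epsilon$. The free covariance of $f_i\cdot q_{\tau_i}$ and $f_j\cdot q_{\tau_j}$ is bounded by $Ce^{-m|\tau_i-\tau_j|}$, with the distance taken on the circle. So Proposition~\ref{pr:subgauss} c) applies with $K=C/\epsilon$. Since $(1+|y|)^d\le C\epsilon^{-d/2}e^{\delta y^2/4K}$, the expectation is at most $(C\epsilon^{-d/2})^M$. Hence $\|A\|_M\le C\epsilon^{-3d/2}$.
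\end{proof}

In particular each $Q(H+1)^{-N-1}$ is bounded, so the space of smooth vectors of $H$ is the Schwartz space. Products of monomials and exponentials $e^{-z_jH}$, with $\Re z_j\ge0$ and $\sum\Re z_j>0$, are thus well defined trace class operators. They depend smoothly on $z$, and holomorphically in the variables with positive real part. For fixed $L$ they are bounded when $\sum\Re z_j$ is fixed. We can therefore define
\[
W_{L,\beta,h}(x_1,\dots,x_\ell)=\Tr\big(\phi(\bx_1)e^{i(t_2-t_1)H}\phi(\bx_2)\cdots\phi(\bx_\ell)e^{i(t_1+i\beta-t_\ell)H}\big)
\]
for times in the closed tube
\[
\cT_\beta=\{t\in\mathbb C^\ell\,|\,\Im t_1\le\dots\le\Im t_\ell\le\Im t_1+\beta\}.
\]
At the \emph{Euclidean points} $t_j=i\tau_j$ this function equals $\langle\prod_j\phi(\tau_j,\bx_j)\rangle$. The central estimate of the paper is the following.

\begin{proposition}\label{pr:bounded}
The function $W_{L,\beta,h}$ and each of its spacetime derivatives is bounded by a constant on $\cT_\beta\times\bT_L^\ell$.
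\end{proposition}

\begin{proof}
We show by induction on $k$ that, for all monomials $Q_1,\dots,Q_k$,
\begin{equation}\label{eq:HS}
\|e^{-z_0H}Q_1e^{-z_1H}\cdots Q_ke^{-z_kH}\|_2\le C\qquad\text{if }\ \Re z_j\ge0,\quad\sum_j\Re z_j=\frac\beta2 .
\end{equation}
This suffices. A derivative of $W_{L,\beta,h}$ replaces a factor by its spatial derivative or by its commutator with $H$. After one exponential is split, the operator under the trace is a product of two operators of the form \eqref{eq:HS}.

For $k=0$ the norm is one. Assume \eqref{eq:HS} for $k$, call the operator $\Theta(z)$, and let $Q$ be a further monomial. We claim that $\|Q\Theta(z)\|_2\le C$. Pick $j_*$ with $\Re z_{j_*}\ge\beta_0/(2k+2)$. Let $v_{j_*}=-k$ and $v_j=1$ for $j\ne j_*$, and put $\Theta_\zeta=\Theta(z+\zeta v)$. With $s_0=\min\{1,\beta_0/4(k+1)^2\}$, we have $\Re(z_j+\zeta v_j)\ge\Re\zeta$ for all $j$ whenever $0\le\Re\zeta\le2s_0$.

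Since $\sum v_j=0$, a derivative in $\zeta$ only replaces factors $Q_j$ by multiples of $[H,Q_j]$. The induction hypothesis thus gives $\|\partial_\zeta^l\Theta_\zeta\|_2\le C_l$ for every $l$. On the other hand, H\"older's inequality and Proposition~\ref{pr:schatten} give $\|Q^*Q\Theta_\zeta\|_2\le C(\Re\zeta)^{-N}$ for some integer $N$. By Cauchy's estimate, $\|Q^*Q\partial_s^l\Theta_s\|_2\le C_ls^{-N-l}$ for $0<s\le s_0$, with the same $N$ for every $l$. Therefore
\[
\|Q\partial_s^l\Theta_s\|_2\le\|\partial_s^l\Theta_s\|_2^{1/2}\,\|Q^*Q\partial_s^l\Theta_s\|_2^{1/2}\le C_l\,s^{-(N+l)/2}.
\]
Each derivative now costs only half a power of $s$. Expand $Q\Theta_0$ by Taylor's formula about $s_0$, to order $l=N+2$. The polynomial part is bounded, and the remainder is at most $C\int_0^{s_0}s^{l-1-(N+l)/2}ds=Cs_0$. This proves the claim.

The claim is \eqref{eq:HS} for $k+1$ in the case $\Re z_0=0$. Taking adjoints gives the case $\Re z_{k+1}=0$. The three lines theorem in $z_0$, with $z_0+z_{k+1}$ fixed, gives the general case.
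\end{proof}

We next transport the decay of correlations to real times. Given a partition of $\{1,\dots,\ell\}$ into blocks, define the moment of a family of blocks as $W_{L,\beta,h}$ evaluated on the points of their union, in the given order. Let $W^c$ be the connected correlation of all the blocks formed from these moments.

\begin{proposition}\label{pr:cluster}
Let $t\in\cT_\beta$ and $|\Re t_j|\le T$, with $T\ge1$. Suppose that the blocks can be divided into two nonempty groups whose points $(\Im t_j,\bx_j)\in\Lambda$ are at distance at least $R$. Then, for every $N$,
\[
|W^c|\le C_{N,T}\,(1+R)^{-N}.
\]
If $\beta\ge2\ell^2T$, one can take $C_{N,T}=C_NT^{N'}$, with $N'$ depending only on $N$ and $n$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:bounded} we may assume that $R$ is large and $R\ge12\ell T$. Write $t=s+i\tau$. The tube is defined by the nonnegativity of the $\ell$ gaps $\tau_{j+1}-\tau_j$, where $\tau_{\ell+1}=\tau_1+\beta$. One of these gaps is at least $\beta/\ell$. Choose $v\in\bR^\ell$, $|v_j|\le\ell$, such that adding $v$ to $\tau$ decreases this gap by $\ell-1$ and increases each of the others by one. Let $b=T$ if $\beta\ge2\ell^2T$, and $b=\min\{1,\beta_0/2\ell^2\}$ otherwise. Put $\theta=b/2T$, and consider
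\[
t(\zeta)=i\big(\tau-\zeta s+b(1+\zeta^2)v\big)
\]
on the triangle with vertices $\pm\theta$ and $i$. The term $\zeta s$ changes each gap by at most $b(1-\Im\zeta)$, while $1-\Im\zeta\le\Re(1+\zeta^2)\le2$. Hence $t(\zeta)\in\cT_\beta$. Moreover $t(i)=t$.

For real $\zeta$ the point $t(\zeta)$ is Euclidean, and its components differ from those of $i\tau$ by at most $3\ell T$. The two groups stay at distance at least $R/2$. By Proposition~\ref{pr:eucl}, $f(\zeta)=W^c(t(\zeta))$ is bounded by $Ce^{-cR^{1/n}}$ on $[-\theta,\theta]$. By Proposition~\ref{pr:bounded}, $|f^{(j)}|\le C_jT^j$ on the triangle. Proposition~\ref{pr:triangle} now gives the estimate. For the last assertion, note that $\theta=1/2$ in that case.
\end{proof}

\section{Adiabatic limits}\label{sec:adiabatic}

A continuous function on $\cT_\beta$ which is holomorphic in the interior is determined by its values on an open set of Euclidean points. By Proposition~\ref{pr:bounded} and the Arzel\`a--Ascoli theorem, convergence of the functions $W_{L,\beta,h}$ at Euclidean points therefore implies locally uniform convergence on the closed tube, with all spacetime derivatives. This applies to variations of $g$ as well. It also applies when $\beta\to\infty$, in which case the tubes increase to $\cT_\infty$.

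\begin{proposition}\label{pr:limits}
The functions $W_{L,\beta,h}$ converge locally uniformly, with all spacetime derivatives, when any of the limits $L\to\infty$, $\beta\to\infty$, $h\to1$ are taken, successively or simultaneously. The result does not depend on the order. The bounds of Propositions~\ref{pr:bounded} and~\ref{pr:cluster} hold for the limits.
\end{proposition}

\begin{proof}
It suffices to consider $\langle F\rangle$ for a fixed product $F$ of fields. Let $B_R\subset\Lambda$ be the ball of radius $R$ about the origin, and interpolate linearly between $h1_{B_R}$ and $h$. The derivative of $\langle F\rangle$ along the interpolation is
\[
-g\int_{\Lambda\setminus B_R}dy\,h(\by)\,\langle F;P_\la(\phi(y))\rangle .
\]
By Proposition~\ref{pr:eucl}, restricting the interaction to $B_R$ changes $\langle F\rangle$ by at most $Ce^{-cR^{1/n}}$ for large $R$, uniformly in $L,\beta,h$. So it is enough to prove the assertion for fixed $R$.

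The restricted expectation is eventually constant as $h\to1$. It involves only the Gaussian field on $\overline{B_R}$, whose covariance converges uniformly and is uniformly Lipschitz by Proposition~\ref{pr:kernels}. The Gaussian laws therefore converge weakly on $C(\overline{B_R})$. The weight is bounded and continuous, and $F$ is continuous and uniformly square integrable, so the expectations converge.
\end{proof}

\begin{proposition}\label{pr:smooth}
The functions $W_{L,\beta,h}$ are smooth in $g\in[0,g_*)$, and $|\partial_g^kW_{L,\beta,h}|\le C_{k,T}$ for $|\Re t_j|\le T$. In the limits of Proposition~\ref{pr:limits}, all $g$-derivatives converge locally uniformly.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the polygonal path through $t_1,\dots,t_\ell,t_1+i\beta$, and set
\[
W^{(k)}=i^k\int_{\Gamma^k}ds_1\cdots ds_k\int_{\bT_L^k}\prod_{j=1}^kh(\by_j)d\by_j\;
W^c\big(\phi(x_1)\cdots\phi(x_\ell);P_\la(\phi(y_1));\dots;P_\la(\phi(y_k))\big).
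\]
Here $y_j=(s_j,\by_j)$, the semicolons separate the blocks, and all fields are ordered along $\Gamma$. Split the integral according to the order of the points, and parametrize each side of $\Gamma$ linearly. This shows that $W^{(k)}$ is jointly continuous in $g$ and $t\in\cT_\beta$, and holomorphic in the interior of the tube. At Euclidean points it is the usual expression for the $k$-th derivative of $\langle\prod\phi\rangle$ with respect to $g$. The identity $W^{(k)}|_{g'}-W^{(k)}|_{g}=\int_g^{g'}W^{(k+1)}$ thus holds at Euclidean points, and hence everywhere. So $W^{(k)}=\partial_g^kW_{L,\beta,h}$.

Let $R$ be the largest distance of a point $(\Im s_j,\by_j)$ from the set of the points $(\Im t_i,\bx_i)$. The blocks can then be divided into two groups at distance at least $R/k$, and Proposition~\ref{pr:cluster} bounds the integrand by $C_{N,T}(1+R)^{-N}$. The part of $\Gamma$ lying over a unit interval of imaginary times has length at most $1+2\ell T$. Taking $N>4k+1$ gives the stated bound.

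In particular the convergence in Proposition~\ref{pr:limits} is uniform in $g\in[0,g_1]$. Convergence of the $k$-th derivative follows by interpolation with the bound on the derivative of order $k+1$.
\end{proof}

We write $W_{\beta,h}=\lim_{L\to\infty}W_{L,\beta,h}$, and arrive at the nonperturbative form of \eqref{eq:DMP}.

\begin{theorem}\label{thm:main}
Let $P$ be a real even polynomial of degree at least four with positive leading coefficient, and let $0\le g<g_*$.
\begin{itemize}
\item[a)] For $\beta<\infty$ and $h$ of compact support, $W_{\beta,h}$ is the unique continuation to $\cT_\beta$ of the moments of \eqref{eq:measure}. At real times these functions define a positive normalized functional which satisfies the KMS condition. So do their limits for $h\to1$.
\item[b)] The limit
\[
W=\lim_{h\to1,\ \beta\to\infty}W_{\beta,h}
\]
exists jointly and in either order, locally uniformly with all spacetime derivatives. The functions $W$ are smooth, bounded and invariant under spacetime translations.
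\item[c)] They are the correlation functions of a symmetric field $\Phi(x)$ in a cyclic unit vector $\Omega$ of a Hilbert space $\cH$. The translations act by a strongly continuous unitary group $e^{i(tH-\bx\cdot\bP)}$, and
\[
\ker H=\mathbb C\Omega,\qquad\operatorname{spec}H\subset\{0\}\cup[m_g,\infty).
\]
With $D$ the kernel of $\rho(-i\nabla)^2$, one has $[\Phi(t,\bx),\partial_t\Phi(t,\by)]=iD(\bx-\by)$ and
\begin{equation}\label{eq:field}
(\partial_t^2-\nabla^2+m^2)\Phi(t,\bx)=-g\int d\by\,D(\bx-\by)P_\la'(\Phi(t,\by)).
\end{equation}
\item[d)] The functions $W$ are smooth in $g\in[0,g_*)$. Define $\omega^{(g)}(A)=\sum_\ell\int W\,d\nu_{A,\ell}$ as in \eqref{eq:nuA}, and let $\tilde\omega_\la(A)^{[k]}$ be the coefficients of \eqref{eq:DMP}. Then, for every $K$ and $0\le g\le g_1<g_*$,
\[
\Big|\omega^{(g)}(A)-\sum_{k<K}g^k\,\tilde\omega_\la(A)^{[k]}\Big|\le C_{K,A}\,g^K .
\]
\end{itemize}
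\end{theorem}

\begin{proof}
For compactly supported $h$ and finite $\beta$, the proof of Proposition~\ref{pr:limits} identifies the Euclidean values of $W_{\beta,h}$ with the moments of \eqref{eq:measure}. Positivity, normalization, time translation invariance and the KMS identity
\[
W_{L,\beta,h}(x_1,\dots,x_\ell)=W_{L,\beta,h}\big(x_2,\dots,x_\ell,(t_1+i\beta,\bx_1)\big)
\]
hold for the traces and are preserved in the limit. This proves a). Assertion b) follows from Proposition~\ref{pr:limits}. Indeed, we may compute $W$ by taking first $h=1$, then $\beta\to\infty$, and finally $L\to\infty$. So $W$ is the limit of the translation invariant ground state correlations on the tori.

The Wightman reconstruction now gives $\cH$, $\Omega$, $\Phi$ and the translations. The vectors $\Phi(x_1)\cdots\Phi(x_\ell)\Omega$ are smooth functions of the points with bounded derivatives. The fields extend by closure to the derivatives of these vectors and to their integrals against finite measures. The commutation relation and \eqref{eq:field} follow from their counterparts on the torus by dominated convergence, using Propositions~\ref{pr:bounded} and~\ref{pr:kernels}.

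Apply a polynomial in the fields to $\Omega$, project onto $\Omega^\perp$, and call the result $\Psi$. Let $\Psi_L$ be obtained in the same way on $\bT_L$. The Fourier transforms of the joint spectral measures of $(H,\bP)$ in these vectors are expressed by the correlation functions. By L\'evy's theorem, the measures of $\Psi_L$ converge weakly to that of $\Psi$. They are supported in $E\ge m_g$ by Proposition~\ref{pr:gap}, and so is their limit. The vectors $\Psi$ are dense in $\Omega^\perp$, and c) follows.

Finally, by Proposition~\ref{pr:smooth} the Taylor coefficients of $W_{\beta,h}$ at $g=0$ are continuous on $\cT_\beta$ and holomorphic inside. By Proposition~\ref{pr:ident} they are the coefficients of $W^{\rm pert}_{\beta,h}$. Again by Proposition~\ref{pr:smooth}, they converge locally uniformly to the Taylor coefficients of the smooth function $W$. Now d) follows from \eqref{eq:nuA} and Taylor's formula.
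\end{proof}

The existence of the limit \eqref{eq:DMP} was not used in the proof. For even interactions it is a consequence of the last paragraph.

\section{Particles and scattering}\label{sec:particles}

We now work in the vacuum representation of Theorem~\ref{thm:main}. Its odd correlation functions vanish, because $\cV$ is even. By Proposition~\ref{pr:cluster} with $\beta=\infty$, the connected vacuum expectation value of $A_1(x_1),\dots,A_j(x_j)$, where each $A_i$ is a polynomial in $\Phi$, is bounded for every $N$ by
\begin{equation}\label{eq:ruelle}
C_N\big(1+\max_i|t_i|\big)^{N'}\big(1+\max_{i,l}|\bx_i-\bx_l|\big)^{-N}.
\end{equation}
Let $\cH_1$ be the spectral subspace of $H$ for the interval $(0,2m_g)$.

\begin{theorem}\label{thm:shell}
For $0\le g<g_*$ there are an open, possibly empty, set $\cK\subset\bR^3$ and a smooth function $E:\cK\to[m_g,2m_g)$ such that $\cH_1\cong L^2(\cK,d\bk)$, with $\bP$ and $H$ acting as multiplication by $\bk$ and $E(\bk)$. Given $k_0<\sqrt3\,m$, the set $\cK$ contains the ball $|\bk|\le k_0$ for all small $g$. On this ball $E\to\omega$ with all derivatives as $g\to0$.
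\end{theorem}

\begin{proof}
Put $(J\Psi)(\bx)=(\Phi(0,\bx)\Omega,\Psi)$. The equal time two-point function is integrable, so $J:\cH\to L^2(\bR^3)$ is bounded. We let $L\to\infty$ in \eqref{eq:upper} for the vectors $\Psi_L$ of the previous proof. The left hand side converges by weak convergence of the spectral measures. The right hand side converges by Proposition~\ref{pr:cluster} and dominated convergence. Hence
\[
\rho(\bP)^2\eta(H)\le2m_gJ^*J.
\]
Since $\rho>0$, and $\eta>0$ on $[m_g,2m_g)$, the map $J$ is injective on $\cH_1$. In other words, the projection $\Omega_1$ of $\Phi(0)\Omega$ onto $\cH_1$ is cyclic for the spatial translations. These therefore generate a maximal abelian algebra on $\cH_1$, and $H$ is there a measurable function of $\bP$.

By \eqref{eq:ruelle} and Bochner's theorem, the joint spectral measure of $\Phi(0)\Omega$ has the form $d\sigma_\bk(E)\,d\bk$. For $u(E)=\int\tilde u(t)e^{itE}dt$ in $C_0^\infty(\bR)$,
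\begin{equation}\label{eq:sigma}
\sigma_\bk(u)=\frac1{(2\pi)^3}\int dt\,d\bx\;\tilde u(t)\,e^{i\bk\cdot\bx}\,(\Omega,\Phi(0)\Phi(t,\bx)\Omega).
\end{equation}
Again by \eqref{eq:ruelle}, this is smooth in $\bk$, with all derivatives jointly continuous in $(\bk,g)$. By the first part of the proof, for almost every $\bk$ the restriction of $\sigma_\bk$ to $(0,2m_g)$ has the form $Z(\bk)\delta_{E(\bk)}$ with $Z(\bk)\ge0$. This means that $\sigma_\bk(u_1)\sigma_\bk(u_2)=0$ for all test functions with disjoint supports in $(0,2m_g)$. By continuity it holds for every $\bk$.

Let $\cK=\{Z>0\}$ and $\bk_1\in\cK$. If $u\ge0$ is supported near $E(\bk_1)$ and is positive there, then $\sigma_\bk(u)>0$ for $\bk$ near $\bk_1$. So $\cK$ is open and $E$ is continuous. If moreover $u=1$ near $E(\bk_1)$, then locally $Z(\bk)=\sigma_\bk(u)$ and $E(\bk)Z(\bk)=\int su(s)\,d\sigma_\bk(s)$. Thus $Z$ and $E$ are smooth. The required unitary is $f\mapsto(fZ^{-1/2})(\bP)\Omega_1$.

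For the last assertion take $u\in C_0^\infty(0,2m)$ equal to one near $[m,\omega(k_0)]$. Its support lies in $(0,2m_g)$ for small $g$. At $g=0$ we have $\sigma_\bk=Z_0(\bk)\delta_{\omega(\bk)}$, with $Z_0=(2\pi)^{-3}\rho^2/2\omega$. The claim follows from the continuity of \eqref{eq:sigma} in $g$, and in the same way $Z\to Z_0$.
\end{proof}

Let $\cK_0\subset\cK$ be the open set on which the Hessian of $E$ is invertible. For small $g$ it contains the ball $|\bk|\le k_0$, since $\omega''>0$. For a field $A$ and $a\in C_0^\infty(\bR\times\cK_0)$ write
\[
A[a]=\int dx\,\check a(x)A(x),\qquad a(p^0,\bk)=\int dx\,\check a(x)e^{i(p^0t-\bk\cdot\bx)},\qquad a_t=e^{it(p^0-E(\bk))}a .
\]
Then $A[a]\Omega=a(H,\bP)A(0)\Omega$. Given $f\in C_0^\infty(\cK_0)$, choose $u\in C_0^\infty(0,2m_g)$ equal to one on $E(\operatorname{supp}f)$, and define
\[
B_t(f)=\Phi[a_t],\qquad a=u(p^0)f(\bk)Z(\bk)^{-1/2}.
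\]
We denote by $|f_1,\dots,f_r\rangle$ the vector obtained by applying the creation operators of $f_1,\dots,f_r$ to the vacuum of the bosonic Fock space over $L^2(\cK_0)$.

\begin{theorem}\label{thm:scatt}
For $0\le g<g_*$ the strong limits
\[
\Omega^\pm|f_1,\dots,f_r\rangle=\lim_{t\to\pm\infty}B_t(f_1)\cdots B_t(f_r)\Omega
\]
exist. They define isometries of Fock space into $\cH$, which intertwine the second quantization of $(E(\bk),\bk)$ with $(H,\bP)$.

Let $S=(\Omega^+)^*\Omega^-$, and let $P_4$ be the coefficient of $s^4$ in $P$. Let $f_1,\dots,f_4$ be test functions supported in $|\bk|<\sqrt3\,m$, the first two with disjoint supports. Then, with $k_j=(\omega(\bk_j),\bk_j)$,
\begin{multline}\label{eq:born}
\lim_{g\to0}\frac1g\langle f_3,f_4|(S-1)|f_1,f_2\rangle\\
=-24\,i\,(2\pi)^4P_4\int\delta(k_1+k_2-k_3-k_4)\,f_1(\bk_1)f_2(\bk_2)\overline{f_3(\bk_3)f_4(\bk_4)}\prod_{j=1}^4Z_0(\bk_j)^{1/2}d\bk_j .
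\end{multline}
In particular, if $P_4\ne0$, then $S\ne1$ for all sufficiently small $g>0$.
\end{theorem}

\begin{proof}
The first part is the argument of \cite{Ha,Ru}. For any $a$ as above, $A[a_t]=\int ds\,d\bx\,F_t(s,\bx)A(t+s,\bx)$, where $F_t$ is the inverse Fourier transform of $e^{-itE}a$. Plancherel's theorem and stationary phase give
\[
\|F_t(s,\cdot)\|_2+(1+|t|)^{3/2}\|F_t(s,\cdot)\|_\infty\le C_N(1+|s|)^{-N}.
\]
Consider a connected vacuum expectation value of $j\ge2$ operators $A[a_t]$ or $A[a_t]^*$ with the same $t$. Estimate two of the functions $F_t$ in $L^2$ and the others in $L^\infty$. By \eqref{eq:ruelle} and translation invariance, the expectation value is
\begin{equation}\label{eq:decay}
O\big((1+|t|)^{-3(j-2)/2}\big).
\end{equation}

The vector $B_t(f)\Omega=(fZ^{-1/2})(\bP)\Omega_1$ does not depend on $t$, and $B_t(f)^*\Omega=0$. So $\dot B_t=i\Phi[(p^0-E)a_t]$ and its adjoint annihilate $\Omega$. Put $\Psi_t=B_t(f_1)\cdots B_t(f_r)\Omega$, and expand $\|\dot\Psi_t\|^2$ in connected functions. In every nonzero term, a factor $\dot B_t$ belongs to a connected function with $j\ge4$. By \eqref{eq:decay}, $\|\dot\Psi_t\|=O(|t|^{-3/2})$, and the limits exist. In their scalar products only the two-point functions survive, and these give the scalar product of Fock space. In particular the limits do not depend on the choice of $u$. The intertwining property holds because the translation by $(s,\bx)$ maps $B_t(f)$ to $B_{t+s}(e^{i(sE-\bk\cdot\bx)}f)$.

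To prove \eqref{eq:born}, fix a ball containing the supports, and take $u$ independent of $g$ as at the end of the previous proof. The field equation \eqref{eq:field} reads $\Phi[((p^0)^2-\omega^2)a]=gP_\la'(\Phi)[\rho^2a]$. Hence $\dot B_t(f_1)=gX_t$, where
\[
X_t=iP_\la'(\Phi)\Big[\frac{\rho^2a_t}{p^0+\omega}\Big]+i\Phi\Big[\frac{\omega-E}g\,a_t\Big].
\]
Inserting the field equation in \eqref{eq:sigma} gives $(E^2-\omega^2)Z=g\rho^2\sigma'$, where $\sigma'$ is defined by \eqref{eq:sigma} with $P_\la'(\Phi(t,\bx))$ in place of $\Phi(t,\bx)$. Therefore $(\omega-E)/g$ converges with all derivatives as $g\to0$. The constants in \eqref{eq:decay} are then uniform for small $g$. Since $X_t\Omega=X_t^*\Omega=0$, we obtain
\begin{equation}\label{eq:unif}
\|X_tB_t(f_2)\Omega\|\le C(1+|t|)^{-3/2}.
\end{equation}
Put $\Psi'=\Omega^+|f_3,f_4\rangle$. Then
\[
\frac1g\langle f_3,f_4|(S-1)|f_1,f_2\rangle=\frac1g\big(\Psi',(\Omega^--\Omega^+)|f_1,f_2\rangle\big)=-\int_\bR dt\,(\Psi',X_tB_t(f_2)\Omega).
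\]
By \eqref{eq:unif} applied to $f_3,f_4$, the vector $\Psi'$ differs from $B_0(f_3)B_0(f_4)\Omega$ by $O(g)$. The correlation functions are bounded and continuous in $g$. By \eqref{eq:unif} and dominated convergence, the integral tends to its value in the free theory.

In the free theory $P_\la'(\Phi)=\,:\!P'(\Phi)\!:$, and $B_t(f)$ is the creation operator of $f$. The part of $X_t$ which is linear in $\Phi$ is a creation operator, and it vanishes because $X_t\Omega=0$. Among the other Wick monomials, only $4P_4:\!\Phi^3\!:$ connects one particle to two. The integrand is therefore
\[
24\,iP_4\int\Big(\frac{\rho^2a_t}{p^0+\omega}\Big)(k_3+k_4-k_2)\,f_2(\bk_2)\overline{f_3(\bk_3)f_4(\bk_4)}\prod_{j=2}^4Z_0(\bk_j)^{1/2}d\bk_j .
\]
Its phase has no critical points, since the supports of $f_1$ and $f_2$ are disjoint. Integration over $t$ produces $2\pi\delta(p^0-\omega)$, and on the mass shell $\rho^2a/(p^0+\omega)=(2\pi)^3Z_0^{1/2}f_1$. This gives \eqref{eq:born}. The integral there is strictly positive if $f_3=f_1$ and $f_4=f_2$ are nonnegative and nonzero.
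\end{proof}

\section{Outlook}

The threshold $g_*$ comes from our convexity bound, and we do not claim that it is critical. For $:\!\phi^4\!:$ without a mass counterterm, $P_\la$ is a double well. One expects a phase transition at strong coupling, but we have no result for $g\ge g_*$.

Our scattering states describe particles of energy below $2m_g$. Higher energies, bound states and the unitarity of $S$ remain open. We have also not shown that the perturbation series determines the state, for instance by Borel summation.

Finally, $\Delta_{+,\la}(0)$ grows like $\la^{-2}$. For $\la$ of the order of the Planck length, the interval $[0,g_*)$ is therefore very short unless the finite mass term of Section~\ref{sec:review} is added. With that term all couplings are allowed, but $m$ is then only a lower bound for the physical mass. Keeping the physical mass fixed at given $g$ as $\la\to0$ would require a multiscale analysis.

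\appendix

\section{Bounds for the propagators on the torus}

For $0\le\tau<\beta$, and with sums over $\bk\in(2\pi/L)\mathbb Z^3$, $|\bk|\le L$, the kernels of Section~\ref{sec:convex} are
\[
G(\tau,\bx)=\frac1{L^3}\sum_\bk\frac{\rho\,e^{-\tau\omega}}{1-e^{-\beta\omega}}\,e^{i\bk\cdot\bx},\qquad D_L(\bx)=\frac1{L^3}\sum_\bk\rho^2e^{i\bk\cdot\bx}.
\]
The covariance $\mathcal C_{L,\beta}=GG^*$ is the corresponding Riemann sum for \eqref{eq:2pt} at $t=-i\tau$.

\begin{proposition}\label{pr:kernels}
For $L\ge1$ and $\beta\ge\beta_0$,
\[
|G(x)|\le Ce^{-c|x|},\qquad|\partial^\alpha D_L(\bx)|\le C_\alpha e^{-c|\bx|},\qquad\|G(x-\cdot)-G(y-\cdot)\|_2^2\le C|x-y| .
\]
The functions $\mathcal C_{L,\beta}$ are uniformly bounded and Lipschitz. They converge locally uniformly when $L$, $\beta$ or both tend to infinity, in any order. For $L\to\infty$ the limit is $\Delta_{\beta,\la}(-i\tau,\bx)$, and $D_L\to D$.
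\end{proposition}

\begin{proof}
Without the restriction $|\bk|\le L$, Poisson summation identifies $G$ with the periodization of
\[
1_{\tau\ge0}\,(2\pi)^{-3}\int d\bk\,\rho(\bk)\,e^{-\tau\omega(\bk)+i\bk\cdot\bx}.
\]
Shift $\bk$ by $im\bx/2|\bx|$. Along the shift $\Re\omega\ge\sqrt{\Re\omega^2}\ge m/2$, and $\rho$ keeps its Gaussian decay. So this function is bounded by $Ce^{-m(|\tau|+|\bx|)/2}$, and its periodization by $Ce^{-m|x|/4}$. The omitted modes contribute at most $Ce^{-m\tau}e^{-\la^2L^2/2}$. This obeys the same bound, because $|\bx|\le L$ on $\bT_L$. The derivatives of $D_L$ are treated in the same way.

Each term of $\mathcal C_{L,\beta}$ is continuous on $\Lambda$, with supremum and Lipschitz constant at most $CL^{-3}\rho(\bk)^2$. This gives the statements on $\mathcal C_{L,\beta}$. The third inequality follows, since its left hand side equals $2\mathcal C_{L,\beta}(0)-2\mathcal C_{L,\beta}(x-y)$.
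\end{proof}

\section{An estimate for holomorphic functions}

\begin{proposition}\label{pr:triangle}
Let $0<\theta\le1/2$, $\gamma=\pi/(2\arctan\theta)$ and $K,T\ge1$. Let $f$ be smooth on the closed triangle with vertices $\pm\theta$ and $i$, and holomorphic inside. Assume that $|f^{(j)}|\le C_jT^j$ for all $j\ge0$, and that $|f|\le C_0e^{-K}$ on $[-\theta,\theta]$. Then, for every integer $N\ge1$,
\[
|f(i)|\le C\,\big(TK^{-1/2\gamma}\big)^N,
\]
where $C$ depends only on $N,\theta,C_0,C_N$.
\end{proposition}

\begin{proof}
The real part of $\psi(\zeta)=\frac13(1+i\zeta)^\gamma$ vanishes on the two sides which meet at $i$. On the base it is at most $\frac13(1+\theta^2)^{\gamma/2}\le1$, because $\gamma\le2/\theta$. The maximum principle for $fe^{K\psi}$ gives
\[
|f(i-is)|\le C_0e^{-Ks^\gamma/3},\qquad0\le s\le1 .
\]
Take $s=K^{-1/2\gamma}/N$. The $N$-th finite difference satisfies
\[
\Big|\sum_{j=0}^N(-1)^j\binom Njf(i-ijs)\Big|\le C_N(Ts)^N .
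\]
The terms with $j\ge1$ add up to at most $2^NC_0\exp(-\frac13N^{-\gamma}\sqrt K)$ in absolute value, which decreases faster than any power of $K$. The remaining term is $f(i)$.
\end{proof}

\end{document}
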